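\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm-counter}}
\newtheorem*{thmB}{Theorem \ref{thm-nets}}
\newtheorem*{thmC}{Theorem \ref{thm-meas}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ar}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
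\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\TSec}{\mathrm{TSec}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\cl}{\mathcal{R}_{n,K,\Lambda,D}}
\newcommand{\bn}{\bar\nabla}

\title{Lorentzian pre-compactness under timelike Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondino and S\"amann stated a pre-compactness theorem for globally hyperbolic spacetimes with a controlled compact Cauchy hypersurface $\Sigma$ and timelike sectional curvature bounded below. They conjectured that a timelike Ricci bound is enough. We show that the answer depends on whether sets of small volume may be discarded.
\begin{itemize}
\item If the covering sets must contain $\Sigma$, then both statements fail in every dimension $n+1\geq3$, even for causally geodesically complete spacetimes.
\item If they may miss a set of small volume, then a timelike Ricci bound is enough, given bounds on the intrinsic Ricci curvature, second fundamental form and diameter of $\Sigma$. Outside such a set, a slab around $\Sigma$ is covered by $O((\eps^{-1}|\log\eps|)^{n+1})$ causal diamonds of size $\eps$. The exponent $n+1$ is optimal.
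\end{itemize}
We also prove a measured pre-compactness theorem that involves no hypersurface. It assumes only bounds on the dimension, the timelike diameter and the timelike Ricci curvature.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Closed Riemannian manifolds of a given dimension, with a common lower Ricci bound and a common diameter bound, form a pre-compact family in the Gromov--Hausdorff topology \cite{Gro}. In Lorentzian signature the natural hypothesis is a lower bound on the Ricci curvature in timelike directions. It holds under the strong energy condition and for all vacuum solutions, and it has a synthetic theory \cite{McC,CM24} in the framework of Lorentzian length spaces \cite{KS}. Cavalletti and Mondino \cite{CM22} asked whether it implies some form of pre-compactness.

Abstract compactness criteria are known for several notions of convergence \cite{MiS,CPS,MS}. The one of Mondino and S\"amann \cite{MS} uses \emph{$\eps$-nets}, that is, covers of a set by causal diamonds $J(p,q)$ with time-separation $\tau(p,q)\leq\eps$. Their pointed Lorentzian Gromov--Hausdorff (pLGH) convergence applies to spaces equipped with an increasing cover $(U_k)_k$. Along a convergent sequence, each $U_k$ has $\eps$-nets whose cardinality is eventually constant \cite[Defs.\ 3.6 and 3.12]{MS}. Their main geometric result \cite[Thm.\ 8.9]{MS} asserts pLGH pre-compactness for globally hyperbolic spacetimes $(M^{n+1},g)$ with a compact Cauchy hypersurface $\Sigma$ such that:
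\begin{itemize}
\item[(a)] the timelike sectional curvature satisfies $\TSec\geq-K_\perp$ on $M$;
\item[(b)] $\Ric^M\geq-Kg$ along $\Sigma$;
\item[(c)] the second fundamental form of $\Sigma$ satisfies $|h|\leq\Lambda$;
\item[(d)] $\Sigma$ has diameter at most $D$.
\end{itemize}
They conjecture that (a) can be weakened to a timelike Ricci bound \cite[Rem.\ 1.1]{MS}. We read (b) on vectors tangent to $\Sigma$, which is how it is used in \cite{MS}; see Remark \ref{rem-b} for the other reading.

Later pre-compactness theorems under curvature bounds, due to Ketterer \cite{Ket} and to Che, Gieger and S\"amann \cite{CGS}, concern generalized cones. The latter paper also proves a doubling property for diamonds, assuming an upper timelike sectional bound together with the lower Ricci bound. We know of no earlier pre-compactness theorem for general spacetimes whose only curvature hypothesis away from $\Sigma$ is a timelike Ricci bound.

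\subsection*{Main results and outline of the paper}
A statement about pLGH pre-compactness has content only once the covers are constrained. Indeed, if the first $j$ covering sets of the $j$-th space consist of the base point alone, then any sequence converges to a point. The covers used in the proof of \cite[Thm.\ 8.9]{MS} contain $\Sigma$. After fixing notation in Section \ref{sec-prel}, we show in Section \ref{sec-counter} that for such covers the theorem fails, and with it the conjecture.

\begin{thmA}[Failure of uniform nets]
Let $n\geq2$. There are globally hyperbolic, causally geodesically complete metrics $g_j$ on $\R\times\RP^n$ with $\TSec\geq-1$, which agree with the round product metric near the Cauchy hypersurface $\Sigma=\{0\}\times\RP^n$, such that every $j$-net for $\Sigma$ has at least $j$ elements.
\end{thmA}

Sections \ref{sec-vol} and \ref{sec-nets} show that obstructions of this kind are always confined to a set of small volume, and that this needs only a Ricci bound. For $n\geq 1$ and $K,\Lambda,D>0$, let $\cl$ be the class of pairs $(M^{n+1},\Sigma)$, with $M$ globally hyperbolic and $\Sigma$ a smooth compact spacelike Cauchy hypersurface, such that
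\begin{gather}
\Ric^M(v,v)\geq-K\quad\text{for all unit timelike }v,\label{eq-ric}\\
\Ric^\Sigma\geq-Kg_\Sigma,\qquad |h|\leq\Lambda,\qquad \mathrm{diam}\,\Sigma\leq D.\label{eq-sigma}
\end{gather}
No completeness is assumed. Let $u$ be the signed time-separation from $\Sigma$, and let $M_T:=\{|u|<T\}$.

\begin{thmB}[Nets outside a set of small volume]
For $T,\eta>0$ there is a constant $A=A(n,K,\Lambda,D,T,\eta)$ with the following property. For every $(M,\Sigma)\in\cl$ and $\eps\in(0,\frac12]$, the slab $M_T$ has a subset of volume at least $\vol(M_T)-\eta\,\vol(\Sigma)$ which admits an $\eps$-net of cardinality at most $A\,(\eps^{-1}|\log\eps|)^{n+1}$.
\end{thmB}

Consequently $\cl$ is pLGH pre-compact, with covers that fill the slabs up to any prescribed volume (Corollary \ref{cor-plgh}).

In Section \ref{sec-meas} we remove the hypersurface altogether. The convergence there is the distortion convergence of Braun and S\"amann \cite{BS}, that is, $L^1$-convergence of the time-separations along couplings of the measures.

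\begin{thmC}[Measured pre-compactness]
Let $M_j$ be globally hyperbolic spacetimes of dimension $n+1$ satisfying \eqref{eq-ric}. Let $X_j\subset M_j$ be causally convex Borel sets of finite positive volume and timelike diameter at most $D$, endowed with their normalized volumes. Then a subsequence converges in distortion to a compact metrizable Lorentzian pre-length space, with lower semicontinuous time-separation and a probability measure of full support.
\end{thmC}

For slabs in $\cl$ that do not become arbitrarily thin, almost every point of the limit lies in arbitrarily small chronological diamonds (Corollary \ref{cor-nondeg}).

\begin{rem}[The hypotheses, and what is left open]
Up to a change of constants, $\cl$ contains the class (a)--(d), since \eqref{eq-sigma} follows from the Gauss equation \cite[Lem.\ 8.6]{MS}. That deduction uses (a) only at points of $\Sigma$. For $n\leq2$ it needs only \eqref{eq-ric} and (b)--(d), because $\Ric^\Sigma$ is then determined by the scalar curvature. For $n\geq3$ the bound on $\Ric^\Sigma$ in Theorem \ref{thm-nets} cannot be replaced by (b), see Example \ref{ex-bubbles}. Theorem \ref{thm-meas} applies to the slabs regardless.

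We do not know whether the logarithm in Theorem \ref{thm-nets} is necessary, and we do not identify the discarded set geometrically. In Theorem \ref{thm-meas} we claim neither continuity of the limit time-separation nor a curvature bound for the limit.
\end{rem}

\section{Preliminaries}\label{sec-prel}
All spacetimes are smooth, connected and globally hyperbolic, of signature $(-,+,\dots,+)$ and dimension $n+1$. As in \cite{MS}, $\TSec\geq-K_\perp$ means that $g(R(w,v)v,w)\geq-K_\perp$ for all orthonormal $v,w$ with $v$ timelike. We write $\nu$ for the future unit normal of $\Sigma$ and $h(X,Y)=g(\nabla_X\nu,Y)$. Only the operator norm of $h$ is used.

We recall some standard facts; see \cite[Ch.\ 9]{BEE}, \cite[Sec.\ 3]{McC} and \cite{TG}. Call a pair $y\ll z$ \emph{regular} if it is joined by a unique maximizing geodesic, along which $y$ and $z$ are not conjugate. Regular pairs form an open set on which $\tau$ is smooth. If one point is fixed, almost every point chronologically related to it forms a regular pair with it. An endpoint and an interior point of a timelike maximizer form a regular pair. The function $\tau(\cdot,z)$ is locally semiconvex on $I^-(z)$. For a regular pair and $0<r<\tau(y,z)$, we denote by
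\[
z_y^r\quad\text{the point of the maximizer from $y$ to $z$ with }\tau(z_y^r,z)=r.
\]
Conditions involving $z_y^r$ are understood to include regularity of $(y,z)$.

The points of $I^+(x)$, or of $I^-(x)$, that form a regular pair with $x$ are parametrized bijectively by $\exp_x(r\xi)$. Here $\xi$ is a unit timelike vector and $r$ is less than the cut distance in direction $\xi$. Write the volume in these polar coordinates as $\Jac(r,\xi)\dd r\dd\xi$. Under \eqref{eq-ric}, with $\kappa:=\sqrt{K/n}$, the Raychaudhuri equation shows that $\Jac/\sinh^n(\kappa r)$ is non-increasing in $r$. Hence
\begin{align}
\Jac(r',\xi)&\geq (r'/r)^n e^{-n\kappa(r-r')}\Jac(r,\xi)&&\text{for }0<r'\leq r,\label{eq-jac}\\
\Box\,\tau(\cdot,z)&\geq-n\big(\kappa+1/\tau(\cdot,z)\big)&&\text{at $y$ with $(y,z)$ regular}.\label{eq-box}
\end{align}

Now let $(M,\Sigma)\in\cl$ and $T>0$. The function $u$ equals $\max_{y\in\Sigma}\tau(y,\cdot)$ on $J^+(\Sigma)$ and $-\max_{y\in\Sigma}\tau(\cdot,y)$ on $J^-(\Sigma)$. It is continuous, and
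\begin{equation}\label{eq-u}
\tau(x,y)\leq u(y)-u(x)\qquad\text{for }x\leq y .
\end{equation}
The class $\cl$ is invariant under time reversal, so we mostly work in $X:=\{0<u<T\}$. We put $\mm:=\vol/\vol(\Sigma)$ and let $\ar$ be the normalized Riemannian measure of $\Sigma$. In statements about $\cl$, the letters $C,c$ denote positive constants depending only on $n,K,\Lambda,D,T$. Along maximizing normal geodesics, the Jacobian of the normal exponential map at time $t$ is at most $e^{n(\kappa+\Lambda)t}$ \cite{TG}. Therefore
\begin{equation}\label{eq-slab}
\mm(X)\leq C,\qquad \mm(X\cap\{u<t\})\leq Ct\quad\text{for all }t>0.
\end{equation}

\begin{lem}[Moving points along maximizers]\label{lem-move}
Let $y\in\Sigma$ and $0<r<\rho$, and put $X_{y,\rho}:=\{z\in X:\tau(y,z)>\rho,\ (y,z)\text{ regular}\}$.
\begin{enumerate}
\item The map $z\mapsto z_y^r$ sends each Borel set $E\subset X_{y,\rho}$ injectively onto a subset of $X$ of measure at least $(1-Cr/\rho)\,\mm(E)$.
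\item If $\phi\colon X\to\R$ is bounded, Borel and non-decreasing along future directed timelike curves, then
\[
\int_{X_{y,\rho}}\big(\phi(z)-\phi(z_y^r)\big)\dd\mm(z)\leq C\rho^{-n-1}\,r\,(\sup\phi-\inf\phi).
\]
\item For all $z\in X$, $s>0$ and Borel sets $E\subset X$,
\[
\frac1s\int_s^{2s}\ar\{y'\in\Sigma:\tau(y',z)>2s,\ z_{y'}^{r'}\in E\}\dd r'\leq Cs^{-n-1}\mm(E).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) In polar coordinates at $y$ the map is $(t,\xi)\mapsto(t-r,\xi)$, with $\rho<t<T$. By \eqref{eq-jac}, its Jacobian is at least $1-nr/\rho-n\kappa r$.

(ii) In the same coordinates, the ray of direction $\xi$ meets $X$ in an interval $(0,b)$ with $b\leq T$. Suppose $b>\rho$. Comparing with $t'\in[\rho/2,\rho]$ in \eqref{eq-jac} gives
\[
\Jac(t,\xi)\leq C\rho^{-n-1}\int_0^b\Jac(t',\xi)\dd t'\qquad\text{for }t\in(\rho,b).
\]
The function $\phi(t,\xi)-\phi(t-r,\xi)$ is non-negative, and its integral over $(\rho,b)$ is at most $r(\sup\phi-\inf\phi)$. Integrate in $\xi$ and use \eqref{eq-slab}.

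(iii) Use past polar coordinates at $z$. The points $y'\in\Sigma$ with $(y',z)$ regular and $\tau(y',z)>2s$ form a smooth graph $r=t(\xi)$ over an open set of directions. The area element of $\Sigma$ on this graph is $\Jac(t(\xi),\xi)\dd\xi/|g(\partial_r,\nu)|$. Since $|g(\partial_r,\nu)|\geq1$, by \eqref{eq-jac} it is at most $Cs^{-n}\Jac(r',\xi)\dd\xi$ for every $r'\in[s,2s]$. Integrate over the pairs $(r',\xi)$ with $\exp_z(r'\xi)\in E$.
\end{proof}

By Fubini's theorem, for almost every $z\in X$ the pair $(y,z)$ is regular for $\ar$-almost every $y\in\Sigma\cap I^-(z)$. From now on we disregard the remaining points $z$.

\section{Obstructions to pre-compactness}\label{sec-counter}
The example below is a static patch of de Sitter space whose lapse is kept slightly positive at the horizon. Damour and Solodukhin \cite{DS} used such a regularization for the Schwarzschild metric.

\begin{thm}[Failure of uniform nets]\label{thm-counter}
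Let $n\geq2$. There are globally hyperbolic, causally geodesically complete metrics $g_j$ on $\R\times\RP^n$ with $\TSec\geq-1$, which agree with the round product metric near the Cauchy hypersurface $\Sigma=\{0\}\times\RP^n$, such that every $j$-net for $\Sigma$ has at least $j$ elements.
\end{thm}
\begin{proof}
Let $g_\Sigma$ be the metric of curvature $1$ on $\RP^n$. Fix $o\in\RP^n$, put $r:=\frac\pi2-\mathrm{dist}(o,\cdot)$, and let $E:=\{r=0\}\cong\RP^{n-1}$. For small $\delta>0$ choose a smooth even function $b\colon\R\to[\delta,1]$ with $b=1$ near $0$ and $b(t)=\delta$ for $|t|\geq\delta/2$. Define
\[
g:=-N^2\mathrm{d}t^2+g_\Sigma,\qquad N:=\big(\sin^2r+b(t)^2\cos^2r\big)^{1/2}.
\]
Since $N\leq1$, the slices $\{t=\mathrm{const}\}$ are Cauchy. Where $|t|\geq\delta/2$ the metric is static, so $N^2\dot t$ is constant along geodesics. As $N\geq\delta$, causal geodesics are complete.

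\textbf{Step 1}. Curvature.
Lifted to $S^n\subset\R\times\R^n$, the function $N(t,\cdot)$ is the restriction of the norm $(x_0^2+b(t)^2|x'|^2)^{1/2}$. So it is smooth, and convexity of the norm gives $\Hess N+Ng_\Sigma\geq0$ on each slice. The slices are totally geodesic. Hence, for $X,Y,Z$ tangent to a slice with unit normal $\nu$,
\begin{gather*}
g(R(X,Y)Y,X)=|X\wedge Y|^2,\qquad g(R(X,Y)Z,\nu)=0,\\
g(R(X,\nu)\nu,Y)=N^{-1}\Hess N(X,Y).
\end{gather*}
Let $v=v^0\nu+\bar v$ and $w=w^0\nu+\bar w$ be orthonormal with $v$ timelike, and put $\xi:=v^0\bar w-w^0\bar v$. Then $|\bar v\wedge\bar w|^2-|\xi|^2=-1$, so
\[
g(R(w,v)v,w)=|\bar v\wedge\bar w|^2+N^{-1}\Hess N(\xi,\xi)\geq-1 .
\]

\textbf{Step 2}. An advanced time.
Let $L:=\log(1/\delta)$. For $t\geq\delta/2$ we have $N=N_0(r)$, where $\max\{\delta,2r/\pi\}\leq N_0(r)\leq r+\delta$. Put
\[
\omega(r):=\int_r^{\pi/2}\frac{\mathrm{d}\rho}{N_0(\rho)},\qquad\theta:=t-\omega(r).
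\]
For small $\delta$ we have $\omega(0)\leq2L$ and $\omega(L^{-2})=O(\log L)$. In the region $t\geq\delta/2$, the function $\theta$ is non-decreasing along future directed causal curves. If $\theta(q)\geq L/2$, then a radial null curve joins $(\theta(q),o)$ to $q$, and so $(L/2,o)\leq q$.

\textbf{Step 3}. Diamonds containing two points of $E$.
Let $x,x'\in\{0\}\times E$ be at distance at least $L^{-1/2}$, and let $q\in J^+(x)\cap J^+(x')$. We claim that $\theta(q)\geq L/2$ when $\delta$ is small. Choose causal curves from $x$ and from $x'$ to $q$. One of them projects to a curve of length at least $L^{-1/2}/2$ in $\RP^n$. It covers a length at most $\delta$ before $t=\delta/2$, so $r\leq\delta$ at that time.

Suppose that it later reaches $r=L^{-2}$. This happens at a time
\[
t\geq\int_\delta^{L^{-2}}\frac{\mathrm{d}\rho}{\rho+\delta}\geq L-O(\log L).
\]
Then $\theta\geq L-O(\log L)$ at that point, and hence at $q$. Otherwise its spatial speed stays below $2L^{-2}$ for $t\geq\delta/2$. Then $t(q)\geq L^{3/2}/5$ and $\theta(q)\geq L^{3/2}/5-2L$. The claim follows in both cases.

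By time symmetry, if $x,x'\in J(p,q)$ then $p\leq(-L/2,o)\leq(L/2,o)\leq q$. Since $N(t,o)=1$, this gives $\tau(p,q)\geq L$. As $n\geq2$, the set $E$ contains a projective line, and so it contains $\lfloor\pi\sqrt L\rfloor$ points at mutual distance at least $L^{-1/2}$. A diamond with $\tau(p,q)<L$ contains at most one of them. To obtain $g_j$, take $\delta$ small enough that also $L>j^2$.
\end{proof}

\begin{rem}[Consequences]
These spacetimes satisfy (a)--(d) with $K_\perp=1$, $D=\pi/2$ and any $K,\Lambda>0$. No subsequence pLGH-converges if, for some $k$ independent of $j$, the $k$-th covering set contains $\Sigma$.

The difficulty in the proof of \cite[Thm.\ 8.9]{MS} is the following. The light cones are estimated only on the set where $u$ is smooth, and a net constructed for product spacetimes is then transplanted to this set. But this set is not a product, and the model diamonds need not lie in it. In the example, the normal geodesics issuing from $E$ stop maximizing after proper time $O(\delta)$.
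\end{rem}

\begin{rem}[Imposing (b) on all vectors]\label{rem-b}
Theorem \ref{thm-counter} can be adapted to this reading of (b). Near $t=0$, where $b=1$, replace $g_\Sigma$ by $a(t)^2g_\Sigma$. Choose $a$ even, with $a-1$ small in $C^1$ and supported in that region, and with
\[
a(0)=1,\qquad a''(0)=-K/n,\qquad a''\leq 1/10 .
\]
Then $\Sigma$ is still totally geodesic. Along it, $\Ric(\nu,\nu)=K$, the mixed terms vanish, and $\Ric=(n-1-K/n)g$ on $T\Sigma$. So $\Ric\geq-Kg$ on all vectors. The computation of Step 1 gives $\TSec\geq-a''/a\geq-1$ in the modified region, and Steps 2 and 3 are unchanged.
\end{rem}

\begin{ex}[The bound on $\Ric^\Sigma$ is needed]\label{ex-bubbles}
Let $n\geq3$. Attach $j$ unit spheres to one unit sphere by short, thin tunnels of positive scalar curvature \cite{GL,Dod}. The result $(\Sigma,g_0)$ has diameter at most $4\pi$ and volume $O(j)$, and it contains $j$ disjoint round open hemispheres $H_i$. Put
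\[
g:=-\mathrm{d}t^2+g_0+t^2\big(\tfrac1n\mathrm{Scal}_{g_0}\,g_0-\Ric_{g_0}\big)
\]
on $V:=\big((-\delta,\delta)\times\Sigma\big)\cup\bigcup_i(\R\times H_i)$, and let $M$ be the Cauchy development of $\{0\}\times\Sigma$ in $V$.

At $t=0$ we have $h=0$, $\Ric(\nu,\cdot)=0$, and $\Ric=\frac1n\mathrm{Scal}_{g_0}\,g_0>0$ on $T\Sigma$. Thus $\Ric(v,v)-Kg(v,v)>0$ for all non-zero causal $v$ along $\Sigma$, and this persists for $|t|<\delta$ if $\delta$ is small. On $\R\times H_i$ the metric is a product with $\Ric\geq0$. So \eqref{eq-ric} and (b)--(d) hold.

The sets $\{(t,x)\in\R\times H_i:\delta<t<\min(T,\mathrm{dist}(x,\partial H_i))\}$ lie in $M_T$, and their volumes are bounded below independently of $j$. The causal future of the $i$-th set stays in $\R\times H_i$, so a diamond meets at most one of them. Hence any $j/2$ diamonds leave uncovered a volume at least a fixed multiple of $\vol(\Sigma)$.
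\end{ex}

\section{Volume of local pasts and futures}\label{sec-vol}
In this section $(M,\Sigma)\in\cl$. For $z\in X$ and $s>0$, the set of almost maximizing foot points of $z$ is
\[
Y_s(z):=\{y\in\Sigma:\tau(y,z)>u(z)-s\}.
\]
We first show that it is large, without any control of $M$ near $\Sigma$ beyond \eqref{eq-ric}. The reason is that \eqref{eq-box} restricts to an inequality for the minimal surface operator on $\Sigma$, to which De Giorgi's method applies. Restrictions of $\tau$ to hypersurfaces were studied for other purposes in \cite{AHP}.

\begin{lem}[Almost maximizing foot points]\label{lem-foot}
If $z\in X$ and $0<s\leq u(z)/2$, then $\ar(Y_s(z))\geq cs^n$.
\end{lem}
\begin{proof}
Let $\varphi:=\tau(\cdot,z)|_\Sigma$ and $t:=u(z)=\max\varphi$. Let $\bn$ be the connection of $\Sigma$, and write $W_\psi:=(1+|\bn\psi|^2)^{1/2}$.

\textbf{Step 1}. We prove that, in the weak sense on $\{\varphi>0\}$,
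\begin{equation}\label{eq-mse}
\mathrm{div}\big(\bn\varphi/W_\varphi\big)\geq-n\big(1/\varphi+\kappa+\Lambda\big).
\end{equation}
Let $f$ be smooth near a point of $\Sigma$, with $\nabla f$ future directed and unit timelike, and let $\psi:=f|_\Sigma$. Then $\nabla f=\bn\psi+W_\psi\nu$ along $\Sigma$, and $\Hess f=\bn^2\psi+W_\psi h$ on $T\Sigma$. We have $\Hess f(\nabla f,\cdot)=0$, and the orthogonal projection $T\Sigma\to(\nabla f)^\perp$ pulls $g$ back to $\hat g:=g_\Sigma+\mathrm{d}\psi\otimes\mathrm{d}\psi$. Therefore
\[
\Box f=\mathrm{tr}_{\hat g}\big(\bn^2\psi+W_\psi h\big)\leq W_\psi\Big(\mathrm{div}\big(\bn\psi/W_\psi\big)+n\Lambda\Big).
\]
Let $y\in\{\varphi>0\}$ be a point where the semiconvex function $\varphi$ is twice differentiable. Take $f=\tau(\cdot,z')+\tau(z',z)$, where $z'$ is an interior point of a maximizer from $y$ to $z$. Then $\psi$ touches $\varphi$ from below at $y$. Using \eqref{eq-box} and $W_\psi\geq1$, and letting $z'\to z$, we obtain \eqref{eq-mse} at $y$. So it holds almost everywhere.

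In a chart, the mollifications of $\varphi$ have locally uniformly bounded gradients and Hessians locally uniformly bounded below. Their first and second derivatives converge almost everywhere to those of $\varphi$. The corresponding left-hand sides of \eqref{eq-mse} are thus bounded below and converge almost everywhere. Fatou's lemma now gives the weak inequality.

\textbf{Step 2}. Growth of the superlevel sets.
For $k\in[t-s,t)$ put $m(k):=\ar\{\varphi>k\}>0$. Since $s\leq T$, we may assume that $m(t-s)\leq\frac12$. Test \eqref{eq-mse} with $\zeta:=(\varphi-k)_+$, which has compact support in $\{\varphi>0\}$ and satisfies $\zeta\leq\min\{\varphi,T\}$. As $|\bn\varphi|^2/W_\varphi\geq|\bn\varphi|-1$, we get
\[
\int|\bn\zeta|\dd\ar\leq Cm(k).
\]
By \eqref{eq-sigma} and \cite{BBG}, a domain $\Omega\subset\Sigma$ with $\ar(\Omega)\leq\frac12$ has normalized perimeter at least $c\,\ar(\Omega)^{1-1/n}$; for $n=1$ this is trivial. The coarea formula then gives
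\[
I(k):=\int_k^tm=\int\zeta\dd\ar\leq Cm(k)^{1/n}\int|\bn\zeta|\dd\ar\leq Cm(k)^{1+1/n}.
\]
Since $I'=-m$ almost everywhere, it follows that $-(I^{1/(n+1)})'\geq c$. Hence $s\,m(t-s)\geq I(t-s)\geq cs^{n+1}$.
\end{proof}

The lemma shows that pasts are large. Futures need not be, as Theorem \ref{thm-counter} illustrates. We prove that most of them are, by constructing an almost measure preserving map whose image consists mostly of points with large future.

\begin{prop}[Most local pasts and futures are large]\label{prop-fat}
Let $0<\sigma\leq1/16$. For $w,z\in X$ write $w\prec z$ if $\tau(w,z)\geq\sigma$ and $u(z)-u(w)\leq3\sigma$. Then:
\begin{enumerate}
\item $\mm\{w:w\prec z\}\geq c\sigma^{2n+1}$ for almost every $z\in X$ with $u(z)\geq\sqrt\sigma$;
\item the set $B:=\big\{w\in X:\mm\{z:w\prec z\}<\sigma^{2n+3}\big\}$ satisfies $\mm(B)\leq C\sqrt\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
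Let $u(z)\geq\sqrt\sigma\geq4\sigma$, $y\in Y_\sigma(z)$ and $r\in[\sigma,2\sigma]$. Then $\tau(y,z)>\frac34\sqrt\sigma\geq3\sigma$. Moreover $u(z_y^r)\geq\tau(y,z)-r>u(z)-3\sigma$, so
\begin{equation}\label{eq-prec}
z_y^r\prec z .
\end{equation}
Lemma \ref{lem-foot} and Lemma \ref{lem-move}(iii) now give (i). We prove (ii).

\textbf{Step 1}. A random map.
Let $m:=\lceil\sigma^{-n-1}\rceil$. Choose, all independently, points $y_1,\dots,y_m\in\Sigma$ with law $\ar$ and a number $r$ uniformly in $[\sigma,2\sigma]$. Let $G$ be the set of $z\in X$ such that $u(z)\geq\sqrt\sigma$, some $y_i$ lies in $Y_\sigma(z)$, and $(y_i,z)$ is regular whenever $y_i\ll z$. By \eqref{eq-slab} and Lemma \ref{lem-foot},
\begin{equation}\label{eq-G}
\EE\,\mm(X\setminus G)\leq C\sqrt\sigma+Ce^{-cm\sigma^n}\leq C\sqrt\sigma .
\end{equation}
Put $\hat u:=\max_i\tau(y_i,\cdot)$. For $z\in G$ let $i(z)$ be the first index attaining this maximum, so that $y_{i(z)}\in Y_\sigma(z)$. Define $\Psi(z):=z^r_{y_{i(z)}}\in X$.

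\textbf{Step 2}. The map $\Psi$ is injective.
Let $w=\Psi(z)$. If $y_i\ll w$, then $\tau(y_i,w)+r\leq\tau(y_i,z)\leq\hat u(z)$, with equality throughout for $i=i(z)$. So $\hat u(w)=\hat u(z)-r$, and $i(z)$ attains the maximum at $w$.

Now let $i$ be any index attaining $\hat u(w)$. A maximizer from $y_i$ to $w$, followed by the segment from $w$ to $z$, has length $\hat u(z)$. It is therefore maximizing, and so it has no corner. Thus $z$ is obtained by prolonging this maximizer by the length $r$, and $w$ determines $z$.

Applying Lemma \ref{lem-move}(i) with $\rho=\frac34\sqrt\sigma$ on each set $\{i(z)=i\}$, we conclude that
\begin{equation}\label{eq-Psi}
\mm(\Psi(E))\geq\mm(E)-C\sqrt\sigma\qquad\text{for all Borel }E\subset G .
\end{equation}

\textbf{Step 3}. The image of $\Psi$ mostly avoids $B$.
Let $G':=\Psi^{-1}(B)$. If $z\in G'$, then for some $i$ we have $y_i\in Y_\sigma(z)$ and $z^r_{y_i}\in B$. By \eqref{eq-prec} and Lemma \ref{lem-move}(iii),
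\[
\PP(z\in G')\leq m\,C\sigma^{-n-1}\,\mm\{w\in B:w\prec z\}.
\]
Integrating in $z$, and using Fubini's theorem and the definition of $B$, we get
\[
\EE\,\mm(G')\leq Cm\,\sigma^{-n-1}\sigma^{2n+3}\,\mm(B)\leq C\sigma .
\]
Since $\Psi(G\setminus G')\subset X\setminus B$, inequality \eqref{eq-Psi} gives $\mm(B)\leq\mm(X\setminus G)+\mm(G')+C\sqrt\sigma$. The set $B$ is not random, so taking expectations and using \eqref{eq-G} proves (ii).
\end{proof}

\section{Geometric pre-compactness}\label{sec-nets}
Proposition \ref{prop-fat} and random sampling already give nets of polynomial size. To reach the right exponent we group the points by exponential clocks. This is a causal version of the random partitions of metric spaces in \cite{CKR,MPX}.

\begin{thm}[Nets outside a set of small volume]\label{thm-nets}
For $T,\eta>0$ there is a constant $A=A(n,K,\Lambda,D,T,\eta)$ with the following property. For every $(M,\Sigma)\in\cl$ and $\eps\in(0,\frac12]$, the slab $M_T$ has a subset of volume at least $\vol(M_T)-\eta\,\vol(\Sigma)$ which admits an $\eps$-net of cardinality at most $A\,(\eps^{-1}|\log\eps|)^{n+1}$.
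\end{thm}
\begin{proof}
It suffices to treat $X$, to assume $\eta<\frac12$, and to leave uncovered a set of $\mm$-measure $C\eta$, where $C$ does not depend on $\eta$.

\textbf{Step 1}. The vertices.
Let $\sigma:=\min\{\eps/12,\eta^2\}$ and $k:=\lceil\sigma^{-2n-4}\rceil$. Sample $k$ independent points from the normalized volume of $X$. A given set of $\mm$-measure at least $c\sigma^{2n+3}$ is missed with probability at most $e^{-c/\sigma}\leq C\sigma$. By Proposition \ref{prop-fat} and \eqref{eq-slab}, there is therefore a set $Z\subset X$ with $|Z|\leq k$ such that
\[
X':=\{x\in X:p\prec x\prec q\text{ for some }p,q\in Z\}
\]
satisfies $\mm(X\setminus X')\leq C\sqrt\sigma\leq C\eta$. We fix $Z$ and put
\[
\lambda:=\frac{\eps}{4\log((k+1)/\eta)} .
\]
Then $\lambda<\frac12$, $\log(k+1)\leq1/\lambda$, and $1/\lambda\leq A'\eps^{-1}|\log\eps|$ with $A'=A'(n,\eta)$.

\textbf{Step 2}. Random labels.
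Introduce a symbol $*$ with $u(*):=-1$, and let $Z^-(x):=\{*\}\cup(Z\cap I^-(x))$. Give each $p\in Z\cup\{*\}$ an independent exponential random variable of rate $e^{u(p)/\lambda}$. Let $p(x)$ be the element of $Z^-(x)$ whose variable is smallest. For $p\in Z^-(x)$,
\[
\PP(p(x)=p)=\frac{e^{u(p)/\lambda}}{S^-(x)},\qquad S^-(x):=\sum_{p'\in Z^-(x)}e^{u(p')/\lambda}.
\]
If $w\ll z$, then $Z^-(w)\subset Z^-(z)$, and $p(w)=p(z)$ exactly when $p(z)\in Z^-(w)$. Hence
\[
\PP\big(p(w)\neq p(z)\big)=1-\frac{S^-(w)}{S^-(z)}\leq\log S^-(z)-\log S^-(w).
\]
For $x\in X'$ we have $S^-(x)\geq e^{(u(x)-3\sigma)/\lambda}$, and therefore
\begin{equation}\label{eq-close}
\PP\big(u(p(x))<u(x)-\eps/2\big)\leq(k+1)e^{-\eps/(4\lambda)}=\eta .
\end{equation}
This event includes the case $p(x)=*$.

Define $q(x)$ and $S^+(x)$ dually, using $Z\cap I^+(x)$, rates $e^{-u(q)/\lambda}$, and a symbol with $u=T+1$. Put $\Gamma(x):=(p(x),q(x))$ and $\phi:=\log S^--\log S^+$. The function $\phi$ is not random. It is non-decreasing along future directed timelike curves, and
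\begin{equation}\label{eq-cut}
\sup\phi-\inf\phi\leq C/\lambda,\qquad\PP\big(\Gamma(w)\neq\Gamma(z)\big)\leq\phi(z)-\phi(w)\quad\text{for }w\ll z.
\end{equation}

\textbf{Step 3}. Most points have a label shared by a set of large volume.
Let $s:=\eta^{2n+2}\lambda<\eta/2$. For $z\in X$ put
\[
d(z):=\frac1s\int_s^{2s}\ar\{y\in\Sigma:\tau(y,z)>\eta,\ \Gamma(z_y^r)\neq\Gamma(z)\}\dd r .
\]
By \eqref{eq-cut} and Lemma \ref{lem-move}(ii),
\[
\EE\int_Xd\dd\mm\leq C\eta^{-n-1}s/\lambda=C\eta^{n+1}.
\]
If $u(z)\geq2\eta$, Lemma \ref{lem-foot} gives $\ar\{y:\tau(y,z)>\eta\}\geq\alpha:=c\eta^n$. By Markov's inequality, $\EE\,\mm\{d>\alpha/2\}\leq C\eta$. For almost every $z$ with $u(z)\geq2\eta$ and $d(z)\leq\alpha/2$, Lemma \ref{lem-move}(iii) gives
\[
\mm\{w\in X:\Gamma(w)=\Gamma(z)\}\geq c\,\alpha s^{n+1}.
\]
Since $\mm(X)\leq C$, at most $C\alpha^{-1}s^{-n-1}$ labels occur at such points $z$.

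\textbf{Step 4}. Conclusion.
Let $X''$ be the set of those points $z$ of Step 3 which lie in $X'$ and satisfy
\[
u(z)-\eps/2\leq u(p(z)),\qquad u(q(z))\leq u(z)+\eps/2 .
\]
By \eqref{eq-slab}, \eqref{eq-close} and its dual, and Steps 1 and 3, we have $\EE\,\mm(X\setminus X'')\leq C\eta$. Fix an outcome with $\mm(X\setminus X'')\leq C\eta$. Each $z\in X''$ lies in $J(p(z),q(z))$, and $\tau(p(z),q(z))\leq\eps$ by \eqref{eq-u}. The number of these diamonds is at most $C\alpha^{-1}s^{-n-1}\leq A\,(\eps^{-1}|\log\eps|)^{n+1}$.
\end{proof}

\begin{rem}[The exponent is optimal]
Consider the product of $\R$ with a flat $n$-torus. A diamond with $\tau(p,q)\leq\eps\leq1$ is covered by the projections of boundedly many Minkowski diamonds of size at most $\eps$. So it has volume $O(\eps^{n+1})$, and covering half of a slab requires at least a constant times $\eps^{-n-1}$ diamonds.
\end{rem}

We now use the abstract criterion \cite[Thm.\ 6.2]{MS}. It states that a sequence of covered Lorentzian pre-length spaces has a strongly pLGH-convergent subsequence under the following conditions: the timelike diameter of the $k$-th covering set is bounded in terms of $k$; this set has an $\eps$-net of cardinality bounded in terms of $k$ and $\eps$; and these nets increase with $k$.

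\begin{cor}[Pre-compactness under a timelike Ricci bound]\label{cor-plgh}
Let $(M_j,\Sigma_j)\in\cl$ and $o_j\in\Sigma_j$, and let $(\eta_k)_{k\geq1}$ be any positive numbers. There are increasing covers $(U_{k,j})_k$ of $M_j$ by Borel sets containing $o_j$, with
\[
\vol\big((M_j)_k\setminus U_{k,j}\big)\leq\eta_k\,\vol(\Sigma_j)\qquad\text{for all }j,k,
\]
for which a subsequence converges strongly in the pLGH sense.
\end{cor}
\begin{proof}
For $m\geq2$, Theorem \ref{thm-nets} gives a family $\mathcal D_{k,m,j}$ of diamonds of size at most $1/m$ which covers $(M_j)_k$ up to volume $2^{-m}\eta_k\vol(\Sigma_j)$. Its cardinality is bounded independently of $j$. Let $V_{k,j}$ be the set of points of $(M_j)_k$ covered by $\mathcal D_{k,m,j}$ for every $m$. Let $(Q_{k,j})_k$ be an exhaustion of $M_j$ by compact sets, with $Q_{k,j}=\emptyset$ for $k<j$. Put
\[
U_{k,j}:=\{o_j\}\cup\bigcup_{i\leq k}(V_{i,j}\cup Q_{i,j}).
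\]
Given $\eps$, fix $m\geq\max\{2,1/\eps\}$. As an $\eps$-net for $U_{k,j}$ take $J(o_j,o_j)$, the families $\mathcal D_{i,m,j}$ for $i\leq k$, and finite $\eps$-nets for the compact sets $Q_{i,j}$, $i\leq k$. These nets increase with $k$. For fixed $k$, the compact sets are non-empty for only finitely many $j$. So the cardinalities are bounded independently of $j$, and by \eqref{eq-u} so are the timelike diameters.
\end{proof}

\section{Measured pre-compactness}\label{sec-meas}
We use Lorentzian pre-length spaces in the sense of \cite[Def.\ 2.3]{MS}. These are topological spaces with a function $\ell\colon X\times X\to\{-\infty\}\cup[0,\infty]$ that satisfies the reverse triangle inequality and is non-negative on the diagonal, and whose chronological pasts and futures are open. The time-separation is $\tau=\max(0,\ell)$.

\begin{defi}[Distortion convergence]
Spaces $(X_j,\tau_j,\mm_j)$ with uniformly bounded time-separations and probability measures \emph{converge in distortion} to $(X,\tau,\mm)$ if there are couplings $\pi_j$ of $\mm_j$ and $\mm$ such that
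\begin{equation}\label{eq-dist}
\iint|\tau_j(x,y)-\tau(x',y')|\dd\pi_j(x,x')\dd\pi_j(y,y')\longrightarrow0 .
\end{equation}
\end{defi}
This notion was introduced in \cite{BS} for continuous time-separations, following its metric counterpart \cite{Stu}. We allow $\tau$ to be lower semicontinuous. Unlike the weak limits of posets in \cite{Jan}, it requires strong convergence of the functions $\tau_j$.

Let $M$ satisfy \eqref{eq-ric}. In the next lemma, $X\subset M$ is a causally convex Borel set of finite positive volume on which $\tau\leq D$, and $\mm$ is its normalized volume. For a regular pair in $X$, the midpoint $\mu(x,y)$ of the maximizer lies in $X$. Put $L:=2^{n+1}e^{n\kappa D}$. Applying \eqref{eq-jac} at $x$, respectively at $y$, and Fubini's theorem, we get for Borel sets $E\subset X\times X$
\begin{equation}\label{eq-mid}
\begin{split}
\mm^{\otimes2}\{(x,y):(x,\mu(x,y))\in E\}&\leq L\,\mm^{\otimes2}(E),\\
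\mm^{\otimes2}\{(x,y):(\mu(x,y),y)\in E\}&\leq L\,\mm^{\otimes2}(E).
\end{split}
\end{equation}
This is the only use of curvature in Theorem \ref{thm-meas}. We show that $\tau$ is nearly determined by the time-separations to and from boundedly many points. The increment argument is modelled on the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lem}[Approximation through finitely many points]\label{lem-land}
Let $\theta\in(0,1)$ and write $[t]:=\theta\lfloor t/\theta\rfloor$. For a finite set $Z\subset X$ define
\[
\tau_Z(x,y):=\max\big\{[\tau(x,z)]+[\tau(z,y)]:z\in Z,\ \tau(x,z)\geq\theta,\ \tau(z,y)\geq\theta\big\},
\]
with $\max\emptyset=0$. There is a set $Z$, of cardinality bounded in terms of $\theta,L,D$ only, such that $\mm^{\otimes2}\{\tau>\tau_Z+4\theta\}\leq\theta$.
\end{lem}
\begin{proof}
The function $[\tau]$ takes at most $m:=\lfloor D/\theta\rfloor+1$ values, and $0\leq\tau_Z\leq\tau\leq D$. Put $\beta:=\theta/(4Lm)$. Suppose that $E:=\{\tau>\tau_Z+4\theta\}$ has measure greater than $\theta$. We construct $Z'\supset Z$ with
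\[
|Z'|\leq|Z|+m^{4|Z|},\qquad\int\tau_{Z'}\dd\mm^{\otimes2}\geq\int\tau_Z\dd\mm^{\otimes2}+\theta^2\beta^2 .
\]
Starting from $Z=\emptyset$, this can be repeated at most $D/(\theta\beta)^2$ times, which proves the lemma.

Partition $X$ into at most $m^{2|Z|}$ cells according to the values of $[\tau(\cdot,z)]$ and $[\tau(z,\cdot)]$ for $z\in Z$. Let $P(x)$ be the cell of $x$. The function $\tau_Z$ is constant on each product of two cells. For arbitrary $z\in X$ put
\begin{align*}
P_z^-(x)&:=\{x'\in P(x):[\tau(x',z)]=[\tau(x,z)]\},\\
P_z^+(y)&:=\{y'\in P(y):[\tau(z,y')]=[\tau(z,y)]\}.
\end{align*}
For fixed $z$, the sets $P_z^-$ split each cell into at most $m$ pieces. So the points $x$ with $\mm(P_z^-(x))\leq\beta\,\mm(P(x))$ have total measure at most $m\beta$, and likewise for $P^+_z$. By \eqref{eq-mid}, after removing a set of measure at most $2Lm\beta=\theta/2$ from $E$, we obtain a set $E'$ of regular pairs, of measure at least $\theta/2$, on which
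\[
\mm(P_z^-(x))>\beta\,\mm(P(x)),\qquad\mm(P_z^+(y))>\beta\,\mm(P(y))\qquad\text{for }z=\mu(x,y).
\]
In each product of cells that meets $E'$, choose one pair $(x,y)\in E'$ and add $z=\mu(x,y)$ to $Z$. This defines $Z'$. Since $\tau(x,z)=\tau(z,y)=\tau(x,y)/2>2\theta$, on $P_z^-(x)\times P_z^+(y)$ we have
\[
\tau_{Z'}\geq\tau(x,y)-2\theta>\tau_Z+2\theta .
\]
This set fills a fraction at least $\beta^2$ of $P(x)\times P(y)$, and the products concerned have total measure at least $\theta/2$. As $\tau_{Z'}\geq\tau_Z$ everywhere, the integral increases by at least $\theta^2\beta^2$.
\end{proof}

\begin{thm}[Measured pre-compactness]\label{thm-meas}
Let $M_j$ be globally hyperbolic spacetimes of dimension $n+1$ satisfying \eqref{eq-ric}. Let $X_j\subset M_j$ be causally convex Borel sets of finite positive volume and timelike diameter at most $D$, endowed with their normalized volumes. Then a subsequence converges in distortion to a compact metrizable Lorentzian pre-length space, with lower semicontinuous time-separation and a probability measure of full support.
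\end{thm}
\begin{proof}
\textbf{Step 1}. A common ambient space.
Apply Lemma \ref{lem-land} to $X_j$ with $\theta=\frac12,\frac13,\dots$, and list the resulting sets one after another as $(z_{j,i})_{i\in\N}$. Add arbitrary points so that the length of each block does not depend on $j$. Let $Q:=([0,D]^2)^\N$, a compact metrizable space with coordinates $(a_i,b_i)_i$. In the spirit of the Kuratowski-type embedding in \cite{MiS}, define
\[
\Phi_j\colon X_j\to Q,\qquad\Phi_j(x):=\big(\tau_j(x,z_{j,i}),\tau_j(z_{j,i},x)\big)_i .
\]
The functions
\[
F_N(x,y):=\max_{i\leq N}\min\{a_i(x)+b_i(y),\,Na_i(x),\,Nb_i(y)\}
\]
are continuous on $Q\times Q$. As $N\to\infty$ they increase to the lower semicontinuous function
\[
\tau(x,y):=\sup\{a_i(x)+b_i(y):a_i(x)>0,\ b_i(y)>0\},\qquad\sup\emptyset=0 .
\]
The reverse triangle inequality gives $F_N(\Phi_jx,\Phi_jy)\leq\tau_j(x,y)$. If $N\theta\geq D$ and the first $N$ points include the set $Z$ belonging to $\theta$, then also $F_N(\Phi_jx,\Phi_jy)\geq\tau_Z(x,y)$. Hence, with $\mm_j$ the normalized volume of $X_j$,
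\begin{equation}\label{eq-unif}
\lim_{N\to\infty}\ \sup_j\iint\big|\tau_j(x,y)-F_N(\Phi_jx,\Phi_jy)\big|\dd\mm_j(x)\dd\mm_j(y)=0 .
\end{equation}

\textbf{Step 2}. The limit space.
Pass to a subsequence along which $(\Phi_j)_\sharp\mm_j$ converges weakly to some $\mm$, and $\tau_j(z_{j,i},z_{j,k})\to t_{ik}$ for all $i,k$. Let $X:=\mathrm{supp}\,\mm$. Each $x\in X$ is a limit of points $\Phi_j(x_j)$. So $\tau\leq D$ on $X\times X$, and
\begin{align*}
b_i(x)>0,\ a_k(x)>0\quad&\Longrightarrow\quad b_i(x)+a_k(x)\leq t_{ik},\\
t_{ik}>0,\ b_k(x)>0\quad&\Longrightarrow\quad t_{ik}+b_k(x)\leq b_i(x).
\end{align*}
Since $t_{ii}=0$, the first implication gives $\tau(x,x)=0$. If $x,y,w\in X$ and $a_i(x),b_i(y),a_k(y),b_k(w)$ are all positive, the two implications give $b_i(w)\geq b_i(y)+a_k(y)+b_k(w)$. Thus $\tau(x,w)\geq\tau(x,y)+\tau(y,w)$ whenever both terms on the right are positive. Put $\ell(x,y):=\tau(x,y)$ if $\tau(x,y)>0$ or $x=y$, and $\ell(x,y):=-\infty$ otherwise. Then $(X,\ell)$ is a Lorentzian pre-length space.

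\textbf{Step 3}. Convergence.
Fix a metric $\mathsf d$ inducing the topology of $Q$. Weak convergence on a compact space provides couplings $\pi_j$ of $\mm_j$ and $\mm$ with $\int\mathsf d(\Phi_jx,x')\dd\pi_j(x,x')\to0$. Write
\begin{align*}
|\tau_j(x,y)-\tau(x',y')|\leq{}&|\tau_j(x,y)-F_N(\Phi_jx,\Phi_jy)|\\
&+|F_N(\Phi_jx,\Phi_jy)-F_N(x',y')|+|F_N(x',y')-\tau(x',y')|
\end{align*}
and integrate against $\pi_j\otimes\pi_j$. For fixed $N$, the middle term tends to $0$ as $j\to\infty$, by uniform continuity of $F_N$. The other two tend to $0$ as $N\to\infty$, uniformly in $j$, by \eqref{eq-unif} and dominated convergence. This proves \eqref{eq-dist}.
\end{proof}

Without further assumptions the limit time-separation may vanish identically. For the class $\cl$ this happens only when the spacetimes themselves become arbitrarily thin.

\begin{cor}[Non-degenerate limits]\label{cor-nondeg}
Let $(M_j,\Sigma_j)\in\cl$ satisfy $\inf_j\sup_{M_j}|u_j|>0$, and let $T>0$. A subsequence of the slabs $(M_j)_T$, with normalized volumes, converges in distortion to a space $(X,\ell,\mm)$ as in Theorem \ref{thm-meas}. For $\mm$-almost every $x\in X$ and every $\eps>0$,
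\[
\mm^{\otimes2}\{(p,q):p\ll x\ll q,\ \tau(p,q)<\eps\}>0 .
\]
\end{cor}
\begin{proof}
By \eqref{eq-u} and \eqref{eq-slab}, Theorem \ref{thm-meas} applies to the slabs. By Proposition \ref{prop-fat}(i) with one fixed small $\sigma$, and by \eqref{eq-slab}, the ratios $\vol((M_j)_T)/\vol(\Sigma_j)$ lie between two positive constants. Below, $c$ and $C$ may depend on these constants.

Let $\sigma<\min\{\eps/7,1/16\}$. Choose a continuous $\chi\colon[0,\infty)^3\to[0,1]$ such that $\chi(t_1,t_2,t_3)=1$ if $t_1,t_2\geq\sigma$ and $t_3\leq6\sigma$, and which vanishes unless $t_1,t_2>0$ and $t_3<7\sigma$. Put
\[
H_j(x):=\iint\chi\big(\tau_j(p,x),\tau_j(x,q),\tau_j(p,q)\big)\dd\mm_j(p)\dd\mm_j(q),
\]
and define $H$ on $X$ in the same way. By Proposition \ref{prop-fat}, its time reverse and \eqref{eq-u}, we have $H_j\geq c\sigma^{4n+6}$ outside a set of $\mm_j$-measure $C\sqrt\sigma$. By \eqref{eq-dist}, $\int|H_j(x)-H(x')|\dd\pi_j(x,x')\to0$. Hence $H>0$ outside a set of $\mm$-measure $C\sqrt\sigma$, and the assertion for $\eps$ holds wherever $H>0$. Let $\sigma\to0$, and then let $\eps$ run through a sequence tending to $0$.
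\end{proof}

\end{document}
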